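# Generating vectors over rings of stable rank two: a short proof of Guyot's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guyot proved that the exterior product classifies the generating $n$-tuples of a finitely presented module up to $\mathrm{SL}_n$, over an elementary divisor ring or an almost local-global coherent Prüfer ring. We give a short proof from the definitions, with no structure theory of modules. It applies to all finitely generated modules. It also shows that the exterior product separates the orbits, for all such modules, exactly when the ring has stable rank at most two.

## 1. Introduction

Rings are commutative with identity, and $n\ge 1$ throughout. For a finitely generated $R$-module $M$, let $V_n(M)$ be the set of rows $\mathbf m=(m_1,\dots,m_n)$ that generate $M$. Let $\mu(M)$ be the least $n$ for which such a row exists. Put
$$\omega(\mathbf m)=m_1\wedge\dots\wedge m_n\in\Lambda^nM .$$
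This element generates $\Lambda^nM$, and $\omega(\mathbf mA)=\det(A)\,\omega(\mathbf m)$ for every $n\times n$ matrix $A$. Hence $\omega$ induces the *determinant map*
$$\omega_n:\ V_n(M)/\mathrm{SL}_n(R)\longrightarrow V_1(\Lambda^nM).$$

A row or column over $R$ is *unimodular* if its entries generate $R$. An element is *regular* if it is not a zero divisor. The ring $R$ is:

- an *elementary divisor ring* if every rectangular matrix $Z$ has a Smith form, that is, $PZQ$ is diagonal for some invertible $P,Q$, and its diagonal entries form a divisibility chain;
- *coherent Prüfer* (or semihereditary) if its finitely generated ideals are projective;
- *local-global* if every polynomial, in any number of variables, whose values generate $R$ takes a unit value;
- *almost local-global* if $R/rR$ is local-global for every regular $r$;
- of *stable rank at most two*, written $\operatorname{sr}R\le2$, if for every unimodular $(a,b,c)$ some row $(a+cs,\,b+ct)$ is unimodular.

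We reprove the main theorem of [G1].

**Theorem A (Guyot).** *Let $R$ be an elementary divisor ring or an almost local-global coherent Prüfer ring. Let $M$ be finitely presented and $\mu=\mu(M)$. Then $\omega_\mu$ is bijective, and $\mathrm{SL}_n(R)$ acts transitively on $V_n(M)$ for every $n>\mu$.*

### Previous work

The invariant goes back to Diaconis and Graham [DG] for abelian groups. Guyot treated quasi-Euclidean rings in [G3]. In [G2] he proved that $\omega_2$ is injective for an ideal generated by two regular elements, over any ring.

The only proof of Theorem A that I know is the one in [G1]. It decomposes $M$ by the invariant factor theorems of Kaplansky [K] and Couchot [C]. It then treats invertible ideals, sums of a cyclic module and an ideal, longer direct sums, and products of rings. It also uses two-generation of ideals and a local-global principle from [G2].

### What is new

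We replace that analysis by a trace computation and one induction on $n$. These prove the following.

**Theorem 1.** *The map $\omega_n$ is injective for every finitely generated $R$-module and every $n$ if and only if $\operatorname{sr}R\le2$.*

For surjectivity we complete a single unimodular column to an invertible matrix. The Prüfer hypothesis is used only to verify this condition:

> **(L)** For every unimodular $(a,b)$ there is $r\in a+bR$ such that $R/rR$ is local-global.

**Theorem 2.** *Let $R$ be an elementary divisor ring or a ring satisfying* (L). *Then $\omega_n$ is bijective for every finitely generated $M$ and every $n\ge\mu(M)$.*

Almost local-global coherent Prüfer rings satisfy (L), by Lemma 5. For $n>\mu(M)$ we have $\Lambda^nM=0$, so bijectivity of $\omega_n$ means transitivity. Thus **Theorem 2 implies Theorem A**, and finite presentation is unnecessary. Theorem 2 also covers all Noetherian rings of dimension at most one. These include the Bass rings, which [G1] proposes as the next class to study.

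Sections 2–4 contain the whole proof and assume only basic facts about determinants and exterior powers. Section 5 is a supplement on the elementary group.

Some ingredients are known. Lemma 3 is classical, and Lemma 6 follows familiar stable range arguments; compare [MM, McG]. Condition (L) is a variant of the "locally stable" condition of [SBC]. Adjusting a determinant by adding relations to a matrix is a familiar device in control theory over principal ideal domains [Vi, §4.4]. For generating pairs of ideals, [G2] does this with the $2\times2$ case of formula (3) below.

## 2. Preliminaries

**Lemma 3.** *Suppose $\operatorname{sr}R\le2$, and let $a$ be a row of length $n\ge2$.*

(a) *If $c\in R$ and $(a,c)$ is unimodular, then $a+ct$ is unimodular for some row $t$.*

(b) *If $a$ is unimodular, then $aQ=(1,0,\dots,0)$ for some $Q\in\mathrm{SL}_n(R)$.*

*Proof.* (a) Write $1=a_1x_1+a_2x_2+c'$ with $c'=cz+\sum_{i\ge3}a_ix_i$. Choose $t_1,t_2$ so that $(a_1+c't_1,\,a_2+c't_2)$ is unimodular. Take $t=(zt_1,zt_2,0,\dots,0)$.

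(b) If $n=2$ and $a_1x+a_2y=1$, take $Q=\begin{pmatrix}x&-a_2\\ y&a_1\end{pmatrix}$. If $n\ge3$, use (a) to make $(a_2,\dots,a_n)$ unimodular by adding multiples of $a_1$. Further elementary operations make the first entry $1$ and then clear the others. ∎

Now let $R$ be any ring and $\mathbf m\in V_n(M)$. A *relation* of $\mathbf m$ is a column $k\in R^n$ with $\mathbf mk=0$. A *relation matrix* is an $n\times n$ matrix $X$ with $\mathbf mX=0$. Relation matrices are closed under sums and under right multiplication by arbitrary $n\times n$ matrices. Define two ideals:

- $I=I(\mathbf m)$ is generated by the entries of all relation matrices;
- $J=J(\mathbf m)$ is generated by their $2\times2$ minors.

These are Fitting ideals of $M$, but we need only the following four observations.

First,
$$I=\{\operatorname{tr}X:\ X\text{ a relation matrix}\}.\tag{1}$$
Indeed, the traces form an ideal contained in $I$. The $i$th entry of a relation $k$ is the trace of the matrix whose $i$th column is $k$ and whose other columns vanish.

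Second,
$$\operatorname{ann}\omega(\mathbf m)=I.\tag{2}$$
Indeed, $\Lambda^nM$ is the quotient of $\Lambda^nR^n=R$ by the wedges of a relation with $n-1$ basis vectors. Up to sign, these wedges are the entries of the relations.

Third, for any $n\times n$ matrix $B$ and any relation matrix $X$,
$$\det(B+X)\equiv\det B+\operatorname{tr}\big(\operatorname{adj}(B)X\big)\pmod J.\tag{3}$$
To see this, expand multilinearly in the columns. The terms with exactly one column from $X$ sum to the trace. The terms with at least two such columns lie in $J$, by Laplace expansion along two of them.

Fourth,
$$J(\mathbf mP)=J(\mathbf m)\quad\text{for invertible }P.\tag{4}$$
This follows from the Cauchy–Binet formula, because the relation matrices of $\mathbf mP$ are the matrices $P^{-1}X$.

## 3. Injectivity

Suppose $\mathbf m'=\mathbf mA$. By (2), the equality $\omega(\mathbf m')=\omega(\mathbf m)$ says that $\det A\equiv1 \pmod I$. The key point is that a better choice of $A$ gives this congruence modulo the smaller ideal $J$. The stronger congruence is what allows us to factor out one generator and use induction.

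**Lemma 4.** *Let $R$ be any ring, and let $\mathbf m,\mathbf m'\in V_n(M)$ satisfy $\omega(\mathbf m)=\omega(\mathbf m')$. Then $\mathbf m'=\mathbf mA$ for some $A$ with $\det A\equiv1\pmod{J(\mathbf m)}$.*

*Proof.* Choose any $A,C$ with $\mathbf m'=\mathbf mA$ and $\mathbf m=\mathbf m'C$. Then $1-\det A\in I$. We may add any relation matrix of $\mathbf m$ to $A$. So by (3) it suffices to show that $I$ is contained in the ideal
$$H=J+\{\operatorname{tr}(\operatorname{adj}(A)X):\ X\text{ a relation matrix}\}.$$

The matrix $Y=1_n-AC$ is a relation matrix. By (3) and the identity $\operatorname{adj}(AC)=\operatorname{adj}(C)\operatorname{adj}(A)$,
$$1=\det(AC+Y)\equiv\det A\,\det C+\operatorname{tr}\big(\operatorname{adj}(A)\,Y\operatorname{adj}(C)\big)\pmod J.$$
The trace lies in $H$, so $\det A$ is a unit modulo $H$. For every relation matrix $X$ we have
$$\det A\cdot\operatorname{tr}X=\operatorname{tr}\big(\operatorname{adj}(A)\,XA\big)\in H.$$
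Hence $\operatorname{tr}X\in H$, and (1) gives $I\subseteq H$. ∎

**Proof of Theorem 1.** Assume $\operatorname{sr}R\le2$, and let $\mathbf m,\mathbf m'\in V_n(M)$ satisfy $\omega(\mathbf m)=\omega(\mathbf m')$. We show by induction on $n$, for all modules at once, that $\mathbf m'\in\mathbf m\,\mathrm{SL}_n(R)$. For $n=1$ the hypothesis says that $\mathbf m=\mathbf m'$.

Let $n\ge2$ and $J=J(\mathbf m)$. By Lemma 4, write $\mathbf m'=\mathbf mA$ with $d=1-\det A\in J$.

*Step 1: make the first row $a$ of $A$ unimodular.* Write $\mathbf m=\mathbf m'C$, and let $k$ be the first column of $1_n-AC$. It is a relation of $\mathbf m$. Both $k_1$ and $d$ are congruent to $1$ modulo the entries of $a$, so $(a,dk_1)$ is unimodular. By Lemma 3(a), some row $a+dk_1t$ is unimodular. Replace $A$ by $A+d\,kt$. We still have $\mathbf m'=\mathbf mA$ and $\det A\equiv1\pmod J$.

*Step 2: make the first generators equal.* By Lemma 3(b), there is $Q\in\mathrm{SL}_n(R)$ such that
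$$AQ=\begin{pmatrix}1&0\\ b&B\end{pmatrix}=P\begin{pmatrix}1&0\\0&B\end{pmatrix},\qquad\text{where }P=\begin{pmatrix}1&0\\ b&1_{n-1}\end{pmatrix}.$$
Write $\mathbf mP=(x,\mathbf y)$ with $x\in M$. Then $\mathbf m'Q=(x,\mathbf yB)$ and $\det B\equiv1\pmod J$.

*Step 3: pass to $M/Rx$.* The images $\bar{\mathbf y}$ and $\bar{\mathbf y}B$ both generate $M/Rx$. Deleting the first entry of a relation of $(x,\mathbf y)$ gives a relation of $\bar{\mathbf y}$. Every $2\times2$ minor involves a row other than the first. Therefore, using (4),
$$J=J(x,\mathbf y)\subseteq I(\bar{\mathbf y}).$$
By (2), $\omega(\bar{\mathbf y}B)=\omega(\bar{\mathbf y})$. The induction hypothesis gives $S\in\mathrm{SL}_{n-1}(R)$ and a row $s$ over $R$ with $\mathbf yB=\mathbf yS+xs$. Hence
$$\mathbf m'Q=\mathbf mP\begin{pmatrix}1&s\\0&S\end{pmatrix},$$
which completes the induction.

Conversely, assume injectivity, and let $(a,b,c)$ be unimodular. The rows $(\bar a,\bar b)$ and $(\bar1,0)$ generate $R/cR$, whose second exterior power is zero. So $(\bar a,\bar b)=(\bar1,0)S$ for some $S\in\mathrm{SL}_2(R)$. The first row of $S$ is unimodular and congruent to $(a,b)$ modulo $c$. ∎

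## 4. The two classes of rings, and surjectivity

**Lemma 5.** *An almost local-global coherent Prüfer ring satisfies* (L).

*Proof.* Let $ax+by=1$. Since $aR$ is projective, $\operatorname{ann}(a)=eR$ for an idempotent $e$. Then $e=bye$, so $r=a+e$ lies in $a+bR$. Suppose $rz=0$. Multiplying by $e$ gives $ez=0$. Hence $az=0$, so $z=ez=0$. Thus $r$ is regular, and $R/rR$ is local-global. ∎

**Lemma 6.** *If $R$ is an elementary divisor ring or satisfies* (L), *then $\operatorname{sr}R\le2$.*

*Proof.* Let $ax+by+cz=1$.

Over an elementary divisor ring, $(a,b)=(d,0)Q$ with $Q$ invertible. The row $(d,c)$ is unimodular, and hence so is $(d,c)Q=(a,b)+c\,(0,1)Q$.

If (L) holds, apply it to $(a,\,by+cz)$. This gives $r=a+bp+cq$ with $R/rR$ local-global. The values of the polynomial $b+cT$ generate $R/rR$, so some $b'=b+ct$ is a unit modulo $r$. Then
$$(r-pb',\ b')=\big(a+c(q-pt),\ b+ct\big)$$
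is unimodular. ∎

**Proof of Theorem 2.** Injectivity follows from Lemma 6 and Theorem 1.

For surjectivity, fix $\mathbf m\in V_n(M)$. By (2), every generator of $\Lambda^nM$ has the form $u\,\omega(\mathbf m)$ with $u$ a unit modulo $I$. By (1), there are $v\in R$ and a relation matrix $Z$ with
$$uv+\operatorname{tr}Z=1.$$
We find an element $w\equiv v\pmod I$ and a relation $k$ such that the column $\binom wk$ is unimodular.

- *Elementary divisor rings.* In a Smith form $PZQ$, one diagonal entry $d$ divides all the others, and hence divides $\operatorname{tr}Z$. Let $k$ be the corresponding column of $ZQ$. Its entries generate $dR$, so we may take $w=v$.
- *Rings satisfying* (L). Choose $w\in v+(\operatorname{tr}Z)R$ with $R/wR$ local-global. Then $\operatorname{tr}Z$ is a unit modulo $w$. The polynomial $\sum_{i,j}\xi_iZ_{ij}\eta_j$ has every entry of $Z$ among its values, so its values generate $R/wR$. Choose $\xi,\eta\in R^n$ at which it is a unit modulo $w$, and take $k=Z\eta$.

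By Lemma 3(b), transposed, this column can be completed to a matrix
$$U=\begin{pmatrix}w&*\\ k&A\end{pmatrix}\in\mathrm{SL}_{n+1}(R).$$
The row $(0,\mathbf m)U=(0,\mathbf mA)$ generates $M$, so $\mathbf mA\in V_n(M)$. The entries of $k$ lie in $I$, so $1=\det U\equiv v\det A\pmod I$. Thus $\det A\equiv u\pmod I$, and $\omega(\mathbf mA)=u\,\omega(\mathbf m)$. ∎

**This completes the proof of Theorem A.**

*Remark.* A Noetherian ring of dimension at most one also satisfies (L). Given a unimodular $(a,b)$, use prime avoidance to choose $t$ lying in exactly those minimal primes that do not contain $a$. Then $r=a+bt$ lies in no minimal prime, so $R/rR$ has finitely many maximal ideals. Such a ring is local-global by the Chinese remainder theorem.

## 5. Supplement: the elementary group

Guyot also studies the subgroup $E_n(R)$ generated by the elementary matrices. The ideal $J$ governs its orbits too. Recall that a ring has *stable rank one* if for every unimodular $(a,b)$ some $a+bt$ is a unit. Local-global rings have this property.

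In this section only, we use the Bass–Vaserstein stability theorem [Va]: *if $\operatorname{sr}R\le2$ and $n\ge3$, then $\mathrm{SL}_n(R)\to SK_1(R)$ is surjective with kernel $E_n(R)$.*

**Proposition 7.** *Let $\operatorname{sr}R\le2$, $n\ge2$ and $\mathbf m\in V_n(M)$.*

(a) *If some relation matrix has a $2\times2$ minor $\delta$ such that $R/\delta R$ has stable rank one, then $\mathbf m\,\mathrm{SL}_n(R)=\mathbf m\,E_n(R)$.*

(b) *If $R$ is coherent Prüfer, $J=0$ and $n\ge3$, then the $E_n(R)$-orbits in $\mathbf m\,\mathrm{SL}_n(R)$ are in bijection with $SK_1(R)$.*

*Proof.* (a) Renumber so that $\delta$ comes from rows $1$ and $2$. By Cramer's rule, $\delta m_1$ and $\delta m_2$ lie in $N=\sum_{i\ge3}Rm_i$.

The operations in Lemma 3(b) are elementary for rows of length at least $3$. So elementary column operations reduce any matrix in $\mathrm{SL}_n(R)$ to $\operatorname{diag}(T,1_{n-2})$ with $T\in\mathrm{SL}_2(R)$. In stable rank one the same reduction gives $\mathrm{SL}_2=E_2$. Hence $T\equiv T'\pmod\delta$ for some $T'\in E_2(R)$. The rows $(m_1,m_2)T$ and $(m_1,m_2)T'$ differ by elements of $N$, which elementary operations remove.

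(b) Suppose $1_n+X\in\mathrm{SL}_n(R)$ fixes $\mathbf m$. Then $X$ is a relation matrix, and (3) gives $\operatorname{tr}X=0$. Its $2\times2$ minors vanish, so $X^2=(\operatorname{tr}X)X=0$. Thus $1_n+X$ acts as the identity on $\ker X$ and on $R^n/\ker X\cong XR^n$. Both modules are finitely generated projective, since $R$ is semihereditary. So $1_n+X$ is trivial in $K_1(R)$. The stabilizer of $\mathbf m$ therefore lies in the normal subgroup $E_n(R)$, and (b) follows. ∎

**Corollary 8.** *Let $R$ be an almost local-global coherent Prüfer ring, or a Bézout domain whose proper quotients have stable rank one. Let $M$ be finitely presented and $n\ge\max(2,\mu(M))$. Then $\operatorname{ann}J=eR$ for an idempotent $e$. If $n\ge3$ or $e=0$, there is a bijection*
$$V_n(M)/E_n(R)\ \cong\ V_1(\Lambda^nM)\times SK_1(eR).$$

*Proof.* A Bézout ring whose proper quotients have stable rank one is an elementary divisor ring [McG, Theorem 3.7]. So Lemma 6 and Theorem 2 apply in both cases. In both cases $R$ is semihereditary, and its quotients by regular elements have stable rank one.

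The ideal $J=\operatorname{Fitt}_{n-2}(M)$ does not depend on $\mathbf m$, and it is generated by finitely many minors. Their annihilators are generated by idempotents. These split $R$ into finitely many factors, on each of which every one of these minors is zero or regular. The orbit sets split accordingly. Apply Proposition 7(b) to the factor $eR$ on which all the minors vanish, and Proposition 7(a) to the other factors. ∎

Over a domain, $e=0$ if $n\ge\operatorname{rank}M+2$, and $e=1$ otherwise.

The theorem on $E_n$ in the introduction of [G1] is phrased instead through the number of generators of the torsion submodule. We do not claim it in that wording, which needs adjustment when $R$ has idempotents. For example, take $R=\mathbb Z\times D$ with $D$ a Dedekind domain such that $SK_1(D)\ne0$, and take $M=(\mathbb Z/2\oplus\mathbb Z^2)\times0$. Then $V_3(M)/E_3(R)$ is a single point, whereas part (ii) of that theorem predicts $|SK_1(D)|$ orbits.
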